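\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\uQ}{\underline{\mathrm{Q}}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

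\title{The subrank of matrix multiplication: rectangular and square formats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subrank, matrix multiplication, spaces of matrices, induced matchings}
\subjclass[2020]{15A69, 68Q17, 05C35}

\begin{document}

\begin{abstract}
We study the subrank of the matrix multiplication tensor over an arbitrary field. When one of the three dimensions is fixed, we determine it up to an additive constant, and we determine it exactly when that dimension is $2$. For $n\times n$ matrices, we lower the known upper bound from $\lceil 3n^2/4\rceil$ to $n(n+1)/2$, and for large $n$ to $(1/2-c)n^2$ with an absolute constant $c>0$. We classify the formats in which subrank and border subrank of matrix multiplication agree.
\end{abstract}

\maketitle

\section{Introduction}

The subrank $\rmQ(T)$ of a tensor $T$ is the size of the largest unit tensor that can be obtained from $T$ by applying a linear map to each factor. The border subrank $\uQ(T)$ is defined in the same way, but limits are allowed. Both go back to Strassen \cite{Str87}, and their basic example is the matrix multiplication tensor $\langle a,b,c\rangle$. In complexity theory, its subrank counts the independent scalar multiplications that can be encoded in a single matrix product, and the growth of this number underlies barrier results for fast algorithms \cite{CVZ21}. In quantum information, it is the largest number of levels of a GHZ state having an exact tensor network representation on a triangle with bond dimensions $a,b,c$ \cite{CLVW20}.

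The border subrank of matrix multiplication is known in every format. The lower bound is due to Strassen \cite{Str87} and the upper bound to Kopparty, Moshkovitz and Zuiddam \cite[Theorem 3]{KMZ23}: over an algebraically closed field, for $a\le b\le c$,
\begin{equation}\label{eq: border}
\uQ(\langle a,b,c\rangle)=ab-\lfloor t^2/4\rfloor,\qquad t=\max\{a+b-c,\,0\}.
\end{equation}
Much less is known about the subrank itself. In the square case, the constructions of \cite{Beh46,RS78} give $\rmQ(\langle n,n,n\rangle)\ge n^2e^{-O(\sqrt{\log n})}$. To our knowledge, the best upper bounds so far are $n^2-n$ for $n\geq 2$, from \cite{CLVW20}, and the value $\lceil 3n^2/4\rceil$ of the border subrank. The standard tools, such as slice rank, geometric rank and $G$-stable rank, all bound the border subrank as well, so they cannot go below \eqref{eq: border}; see \cite{CGZ26} for recent work with these tools.

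More is known if the linear maps may only set variables to zero. Alman and B\l asiok \cite{AB23} showed that this variant is equivalent to the Ruzsa--Szemer\'edi problem on graphs which are unions of induced matchings. In particular, its value in the square case is $o(n^2)$. When the number of matchings is fixed, Fox, Huang and Sudakov \cite[Theorem 1.2]{FHS17} found the sharp bound on their size. These arguments count vertices and edges, and do not apply to general linear maps.

In this paper we determine the subrank of $\langle m,n_1,n_2\rangle$ for every fixed $m$, up to an additive constant, and we prove new upper bounds in the square case. Set
\[
L_k(n_1,n_2)=\frac{k(k+1)\,n_1+(m-k)(m-k+1)\,n_2}{m+1},\qquad
q_m(n_1,n_2)=\min_{k=0,\dots,m}L_k(n_1,n_2).
\]

\begin{theorem}\label{main theorem}
Let $\bbK$ be any field.
\begin{enumerate}[leftmargin=*]
\item\label{Part1} \underline{Rectangular formats}. For all positive integers $m,n_1,n_2$,
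\[
q_m(n_1,n_2)-m2^m\;\le\;\rmQ(\langle m,n_1,n_2\rangle)\;\le\;q_m(n_1,n_2).
\]
For every $m$, the upper bound is attained by infinitely many pairs $(n_1,n_2)$.
\item\label{Part2} \underline{Border subrank}. Suppose $\bbK$ is algebraically closed and $a\le b\le c$. Then $\rmQ(\langle a,b,c\rangle)=\uQ(\langle a,b,c\rangle)$ if and only if $c\ge ab$.
\item\label{Part3} \underline{Square formats}. For every $n$, $\rmQ(\langle n,n,n\rangle)\le n(n+1)/2$. For $n\ge 10^8$,
\[
\rmQ(\langle n,n,n\rangle)\le\left(\tfrac12-10^{-7}\right)n^2 .
\]
\end{enumerate}
\end{theorem}

For fixed $m$ and $n\to\infty$, Part \ref{Part1} reads
\[
\rmQ(\langle m,n,n\rangle)=
\begin{cases}
\frac{m+1}{2}\,n-O_m(1)&\text{if $m$ is odd},\\[1mm]
\frac{m(m+2)}{2(m+1)}\,n-O_m(1)&\text{if $m$ is even},
\end{cases}
\]
whereas the border subrank is $mn-\lfloor m^2/4\rfloor$. These slopes are the ones found in \cite{FHS17} for graphs, and the construction for our lower bound is known. The new content of Part \ref{Part1} is that arbitrary linear maps do no better than coordinate projections, up to the additive constant.

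The upper bound compares ranks of slices. Contracting $\langle m,n_1,n_2\rangle$ with a matrix $B$ of size $n_1\times n_2$ gives $m$ copies of $B$, whereas the coordinate slices of a unit tensor have rank one. For graphs, this comparison becomes the inequality $\deg(y)+\deg(z)\le m+1$ along an edge $yz$, which is used in \cite{FHS17}. For general linear maps there are no vertices, and we replace their degrees by the slopes of two filtrations of Harder--Narasimhan type \cite{HN75}.

Part \ref{Part3} shows that the factor $1/2$, which is the limiting one in the rectangular case, is not the right one for square matrices. We have not optimized the constant $10^{-7}$. We do not determine the order of growth of $\rmQ(\langle n,n,n\rangle)$: whether it is $o(n^2)$ remains open.

The same methods give the following further results.
\begin{itemize}
\item A closed formula for $\rmQ(\langle 2,n_1,n_2\rangle)$; for instance, $\rmQ(\langle 2,n,n\rangle)=\lfloor 4n/3\rfloor$. See Corollary \ref{cor: two}.
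\item The value $\rmQ(\langle 4,4,4\rangle)=9$, where the earlier upper bound was $12$. See Corollary \ref{cor: small}.
\item A constant factor separation between exact and approximate representations of GHZ states on the triangle. See Remark \ref{rem: GHZ}.
\end{itemize}

\medskip
\noindent\textbf{Outline.}
Section \ref{sec: prelim} describes the subrank in terms of matrices and introduces slopes. Section \ref{sec: rectangular} proves Part \ref{Part1} of Theorem \ref{main theorem} and the first bound of Part \ref{Part3}. The comparison with the border subrank is in Section \ref{sec: border}. Section \ref{sec: square} proves the second bound of Part \ref{Part3}.

\section{Preliminaries}\label{sec: prelim}

Vector spaces are finite dimensional over a field $\bbK$. We write $[r]=\{1,\dots,r\}$, and $E_{xy}$ denotes the matrix with a single nonzero entry, equal to $1$, in position $(x,y)$.

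\subsection{Diagonal systems}

Let $X,Y,Z$ be spaces of dimensions $m,n_1,n_2$. The tensor $\langle m,n_1,n_2\rangle$ is the trilinear form
\[
\Hom(Y,X)\times\Hom(Z,Y)\times\Hom(X,Z)\to\bbK,\qquad (A,B,C)\mapsto\tr(ABC).
\]

\begin{definition}
A \emph{diagonal system} of size $r$ is a family $(A_i,B_i,C_i)_{i\in[r]}$ in this product such that $\tr(A_iB_jC_h)$ equals $1$ if $i=j=h$ and $0$ otherwise. The \emph{subrank} $\rmQ(\langle m,n_1,n_2\rangle)$ is the largest size of a diagonal system.
\end{definition}

In a diagonal system, the $A_i$ are linearly independent, and so are the $B_i$ and the $C_i$. We call their spans $\calA,\calB,\calC$, and we write $\alpha_i,\beta_i,\gamma_i$ for the coordinate functions of the three bases. Then
\begin{equation}\label{eq: diagonal}
\tr(ABC)=\sum_{i=1}^r\alpha_i(A)\beta_i(B)\gamma_i(C)\qquad\text{for }A\in\calA,\ B\in\calB,\ C\in\calC.
\end{equation}
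Diagonal systems are preserved by cyclic shifts of $(A,B,C)$ and by $(A,B,C)\mapsto(C^{\mathsf t},B^{\mathsf t},A^{\mathsf t})$. Hence the subrank is symmetric in the three dimensions. They are also preserved by extending the field.

The next two lemmas are standard. The second one plays the same role in the lower bounds for the rank of matrix multiplication in \cite{Bla99,Lan14}.

\begin{lemma}\label{lem: substitution}
Given a diagonal system and a subspace $\calA^\circ\subseteq\calA$, there is a diagonal system of size $\dim\calA^\circ$ whose spans are contained in $\calA^\circ,\calB,\calC$. The same holds for subspaces of $\calB$ or $\calC$.
\end{lemma}
\begin{proof}
Choose $I\subseteq[r]$ such that the $\alpha_i$ with $i\in I$ restrict to a basis of $(\calA^\circ)^*$, and let $(A_i')_{i\in I}$ be the dual basis of $\calA^\circ$. By \eqref{eq: diagonal}, $(A_i',B_i,C_i)_{i\in I}$ is a diagonal system. The other cases follow by a cyclic shift.
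\end{proof}

\begin{lemma}\label{lem: sparse}
If $\bbK$ is infinite, a nonzero polynomial of degree at most $d$ is nonzero at some point with at most $d$ nonzero coordinates.
\end{lemma}
\begin{proof}
Pick a monomial of the polynomial and set to zero all variables which do not occur in it. The result is a nonzero polynomial in at most $d$ variables.
\end{proof}

\subsection{Systems of triangles}\label{subsec: triangles}

Consider triples $(x_i,y_i,z_i)\in[m]\times[n_1]\times[n_2]$, for $i\in[r]$, as triangles in a tripartite graph. They form a \emph{system of triangles} if they are edge-disjoint and their union contains no other triangle. In this case $(E_{x_iy_i},E_{y_iz_i},E_{z_ix_i})_{i\in[r]}$ is a diagonal system, over every field.

Two systems of triangles can be \emph{glued} by identifying their first vertex classes and keeping the other classes disjoint. The result is a system of triangles, because the edge $yz$ of any triangle determines which of the two graphs contains it. Under gluing, $m$ is unchanged, while $n_1$, $n_2$ and the size are added.

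\subsection{Slopes of a space of matrices}

Suppose $\calU$ is spanned by the matrix units of the edges of a bipartite graph between $[m]$ and $[n_1]$. Then the sum of $1/\deg(y)$ over all edges $xy$ is at most $n_1$. The following lemma extends this fact to any space of matrices with any basis.

\begin{lemma}\label{lem: slopes}
Let $\calU\subseteq\Hom(Y,X)$ be a subspace and let $\alpha_1,\dots,\alpha_r\in\calU^*$ be linearly independent. There exist subspaces $S_i\subseteq Y$ and real numbers $\mu_i>0$ such that the spaces $\calU_i=\{A\in\calU:A|_{S_i}=0\}$, regarded as subspaces of $\Hom(Y/S_i,X)$, satisfy:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha_i$ is not identically zero on $\calU_i$;
\item $\dim\{A|_R:A\in\calU_i\}\ge\mu_i\dim R$ for every subspace $R\subseteq Y/S_i$;
\item $\sum_{i=1}^r1/\mu_i\le\dim Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $r\geq1$. For a subspace $S\subseteq Y$, let $\calU(S)=\{A\in\calU:A|_S=0\}$ and $f(S)=\dim\calU-\dim\calU(S)$. Define a chain $0=Y_0\subsetneq Y_1\subsetneq\dots\subsetneq Y_p=Y$ by choosing $Y_s\supsetneq Y_{s-1}$ so as to minimize
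\[
\lambda_s=\frac{f(Y_s)-f(Y_{s-1})}{\dim(Y_s/Y_{s-1})}.
\]
By minimality,
\begin{equation}\label{eq: minimal slope}
f(S)-f(Y_{s-1})\ge\lambda_s\dim(S/Y_{s-1})\qquad\text{for all }S\supseteq Y_{s-1}.
\end{equation}
Taking $S=Y_{s+1}$ shows $0\le\lambda_1\le\dots\le\lambda_p$.

Let $s(i)$ be the least $s$ such that $\alpha_i$ vanishes on $\calU(Y_s)$. Since $\calU(Y_0)=\calU$ and $\calU(Y_p)=0$, we have $1\le s(i)\le p$. Set $S_i=Y_{s(i)-1}$ and $\mu_i=\lambda_{s(i)}$. Property (a) holds by definition. It gives $\calU(Y_{s(i)})\ne\calU(S_i)$, so $\mu_i>0$. If $R=S/S_i$, the dimension in (b) is $f(S)-f(S_i)$, so (b) is \eqref{eq: minimal slope}.

For (c), let $N_s$ be the number of indices with $s(i)\le s$. The corresponding $\alpha_i$ are linearly independent forms on $\calU/\calU(Y_s)$, so $N_s\le f(Y_s)$. Let $s_0$ be the first index with $\lambda_{s_0}>0$, so that $f(Y_{s_0-1})=0$. Put $w_s=1/\lambda_s$ for $s_0\le s\le p$ and $w_{p+1}=0$. This sequence is nonincreasing, and summation by parts gives
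\begin{align*}
\sum_{i=1}^r\frac1{\mu_i}&=\sum_{s=s_0}^p(w_s-w_{s+1})N_s\le\sum_{s=s_0}^p(w_s-w_{s+1})f(Y_s)\\
&=\sum_{s=s_0}^pw_s\bigl(f(Y_s)-f(Y_{s-1})\bigr)=\sum_{s=s_0}^p\dim(Y_s/Y_{s-1})\le\dim Y.\qedhere
\end{align*}
\end{proof}

\section{Rectangular matrix multiplication}\label{sec: rectangular}

We prove Part \ref{Part1} of Theorem \ref{main theorem}, starting from the upper bound. We also prove a second upper bound, which is more convenient in the later sections.

\subsection{The upper bound}

\begin{theorem}\label{thm: upper}
For all positive integers $m,n_1,n_2$, we have $\rmQ(\langle m,n_1,n_2\rangle)\le q_m(n_1,n_2)$ and
\begin{equation}\label{eq: harmonic}
\rmQ(\langle m,n_1,n_2\rangle)\le(m+1)\frac{n_1n_2}{n_1+n_2}.
\end{equation}
In particular, $\rmQ(\langle n,n,n\rangle)\le n(n+1)/2$.
\end{theorem}
\begin{proof}
Fix a diagonal system of size $r\ge1$. We attach two slopes to each index, bound their sum using one slice of the tensor, and then add over all indices.

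\medskip\noindent\textbf{Step 1: Two slopes for each index.}
Apply Lemma \ref{lem: slopes} to $\calA$ and $\alpha_1,\dots,\alpha_r$. This gives subspaces $S_i\subseteq Y$, spaces $\calA_i\subseteq\calA$ of maps vanishing on $S_i$, and slopes $\mu_i$.

Apply it also to the transpose of $\calC$, which lies in $\Hom(Z^*,X^*)$, and to $\gamma_1,\dots,\gamma_r$. Passing to annihilators, we obtain subspaces $Z_i\subseteq Z$ and slopes $\nu_i>0$ with the following properties. The form $\gamma_i$ is nonzero on $\calC_i=\{C\in\calC:\im C\subseteq Z_i\}$, and $\dim(\pi\calC_i)\ge\nu_i\dim R$ for every surjection $\pi:Z_i\to R$. Moreover,
\begin{equation}\label{eq: reciprocal sums}
\sum_{i=1}^r\frac1{\mu_i}\le n_1,\qquad\sum_{i=1}^r\frac1{\nu_i}\le n_2.
\end{equation}

\medskip\noindent\textbf{Step 2: The slice of $B_i$.}
Fix $i$. The map $B_i$ induces a map $Z_i\to Y/S_i$. Let $R$ be its image, let $\rho=\dim R$, and let $\pi:Z_i\to R$ be the induced surjection. For $A\in\calA_i$ and $C\in\calC_i$, equation \eqref{eq: diagonal} gives
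\[
\tr\bigl(A|_R\circ\pi C\bigr)=\tr(AB_iC)=\alpha_i(A)\gamma_i(C).
\]
Both $\alpha_i|_{\calA_i}$ and $\gamma_i|_{\calC_i}$ are nonzero. Hence $\rho\ge1$, and the trace pairing has rank one on the subspaces
\[
\calA_i|_R\subseteq\Hom(R,X),\qquad\pi\calC_i\subseteq\Hom(X,R).
\]
Let $u,v\geq 1$ be their dimensions. The ambient spaces have dimension $m\rho$ and the trace pairing between them is perfect, so its restriction has rank at least $u+v-m\rho$. Together with Step 1, this yields
\begin{equation}\label{eq: local}
u+v\le m\rho+1,\qquad u\ge\mu_i\rho,\qquad v\ge\nu_i\rho.
\end{equation}

\medskip\noindent\textbf{Step 3: Proof of \eqref{eq: harmonic}.}
By \eqref{eq: local}, $\mu_i+\nu_i\le m+1/\rho\le m+1$. By \eqref{eq: reciprocal sums} and the Cauchy--Schwarz inequality, $\sum_i\mu_i\ge r^2/n_1$ and $\sum_i\nu_i\ge r^2/n_2$. Therefore $r^2/n_1+r^2/n_2\le(m+1)r$, which is \eqref{eq: harmonic}.

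\medskip\noindent\textbf{Step 4: The bounds $r\le L_k$.}
We have $L_0=mn_2=\dim\Hom(X,Z)$ and $L_m=mn_1=\dim\Hom(Y,X)$, so these two bounds are trivial. Let $k,l\ge1$ be integers with $k+l=m$. We claim that, for every $i$,
\begin{equation}\label{eq: weights}
\frac{k(k+1)}{\mu_i}+\frac{l(l+1)}{\nu_i}\ge m+1.
\end{equation}

Suppose first $\rho=1$. Since $u$ is an integer, $(u-k)(u-k-1)\ge0$, that is, $k(k+1)/u\ge2k+1-u$. Likewise, $l(l+1)/v\ge2l+1-v$. By \eqref{eq: local}, the left side of \eqref{eq: weights} is at least $2m+2-(u+v)\ge m+1$.

Suppose now $\rho\ge2$, so that $\mu_i+\nu_i\le m+\frac12$. Since $k\ge1$,
\[
\frac{k(k+1)}{\mu_i}+\mu_i\ge2\sqrt{k(k+1)}\ge2k+\tfrac34,
\]
and the same holds for $l$ and $\nu_i$. The left side of \eqref{eq: weights} is thus at least $2m+\frac32-(m+\frac12)=m+1$.

Adding \eqref{eq: weights} over $i$ and using \eqref{eq: reciprocal sums}, we get $(m+1)r\le k(k+1)n_1+l(l+1)n_2$.
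\end{proof}

\subsection{Sharpness}

The lower bound uses two consecutive levels of the Boolean lattice. This construction appears in coded caching \cite{MN14} and, for the middle levels, as the Kneser graph in \cite{FHS17}. For $0\le d\le m+1$, set
\[
v_d=\left(\binom md,\binom m{d-1}\right),\qquad r_d=d\binom md .
\]

\begin{theorem}\label{thm: lower}
For all positive integers $m,n_1,n_2$, we have $\rmQ(\langle m,n_1,n_2\rangle)\ge q_m(n_1,n_2)-m2^m$. If $(n_1,n_2)$ is a nonnegative integer combination of $v_k$ and $v_{k+1}$ for some $0\le k\le m$, then $\rmQ(\langle m,n_1,n_2\rangle)=q_m(n_1,n_2)$.
\end{theorem}
\begin{proof}
Take as vertex classes $[m]$, the $d$-subsets of $[m]$ and the $(d-1)$-subsets of $[m]$. Consider the $r_d$ triples $(x,S,S\setminus\{x\})$ with $x\in S$. Any two entries of such a triple determine the third. If $(x,S,S')$ is a triangle in their union, then $x\in S$, $x\notin S'$ and $S'\subseteq S$, so $S'=S\setminus\{x\}$. Hence this is a system of triangles of size $r_d$, whose last two classes have sizes $v_d$. It is empty for $d=0$ and $d=m+1$.

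The identity $d\binom md=(m-d+1)\binom m{d-1}$ gives
\[
L_k(v_k)=r_k,\qquad L_k(v_{k+1})=r_{k+1},\qquad r_k+r_{k+1}=m\binom mk .
\]
The slope of $v_d$ is $d/(m-d+1)$, which increases from $0$ to $\infty$. So $(n_1,n_2)=\xi v_k+\eta v_{k+1}$ for some $k$ and some real numbers $\xi,\eta\ge0$. Gluing $\lfloor\xi\rfloor$ and $\lfloor\eta\rfloor$ copies of the two systems, as in Section \ref{subsec: triangles}, we obtain
\[
\rmQ(\langle m,n_1,n_2\rangle)\ge\lfloor\xi\rfloor r_k+\lfloor\eta\rfloor r_{k+1}\ge L_k(n_1,n_2)-m\binom mk\ge q_m(n_1,n_2)-m2^m.
\]
If $\xi$ and $\eta$ are integers, the second term equals $L_k(n_1,n_2)$, and Theorem \ref{thm: upper} gives equality.
\end{proof}

Theorems \ref{thm: upper} and \ref{thm: lower} prove Part \ref{Part1} of Theorem \ref{main theorem}. In small formats the additive constant can be removed.

\begin{corollary}\label{cor: two}
For all positive integers $n_1,n_2$,
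\[
\rmQ(\langle2,n_1,n_2\rangle)=\min\bigl\{2n_1,\ 2n_2,\ \lfloor2(n_1+n_2)/3\rfloor\bigr\}.
\]
\end{corollary}
\begin{proof}
The right side is $\lfloor q_2(n_1,n_2)\rfloor$, so it is an upper bound. For $m=2$ we have $v_1=(2,1)$, $v_2=(1,2)$ and $r_1=r_2=2$. If $n_2\ge2n_1$ or $n_1\ge2n_2$, glue copies of one of these two systems.

Otherwise, let $z\in\{0,1,2\}$ be the common residue of $2n_1-n_2$ and $2n_2-n_1$ modulo $3$. Glue $(2n_1-n_2-z)/3$ copies of the first system, $(2n_2-n_1-z)/3$ copies of the second, and $z$ single triangles. The last two classes have sizes $n_1,n_2$, and the number of triangles is $(2(n_1+n_2)-z)/3=\lfloor2(n_1+n_2)/3\rfloor$.
\end{proof}

\begin{corollary}\label{cor: small}
For $n=2,3,4$, the subrank of $\langle n,n,n\rangle$ is $2,6,9$, respectively.
\end{corollary}
\begin{proof}
The case $n=2$ is in Corollary \ref{cor: two}. The other upper bounds are $q_3(3,3)=6$ and $q_4(4,4)=48/5$. For $n\ge3$, label each vertex class by $\mathbb Z/(n-1)\cup\{*\}$ and take the edge-disjoint triangles
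\[
(*,j,j),\qquad(j,*,j),\qquad(j,j+1,*),\qquad j\in\mathbb Z/(n-1).
\]
No edge joins two vertices labelled $*$. A triangle $(x,y,z)$ with exactly one $*$ is therefore in the list. A triangle with no $*$ would satisfy $y=z=x$ and $y=x+1$, which is impossible. This gives a system of size $3(n-1)$.
\end{proof}

For $n=2,3$, the upper bounds in Corollary \ref{cor: small} also follow from the bound $n^2-n$ of \cite{CLVW20}.

\section{Comparison with the border subrank}\label{sec: border}

We now prove Part \ref{Part2} of Theorem \ref{main theorem}. The only external input is the formula \eqref{eq: border}.

\begin{theorem}\label{thm: border}
Let $\bbK$ be algebraically closed and let $a\le b\le c$. If $c\ge ab$, then the subrank and the border subrank of $\langle a,b,c\rangle$ are both $ab$. If $c<ab$, then the subrank is strictly smaller than the border subrank.
\end{theorem}
\begin{proof}
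By symmetry, we may take $(m,n_1,n_2)=(c,a,b)$.

We first show that the subrank is $ab$ if and only if $c\ge ab$. If $c\ge ab$, embed $[a]\times[b]$ in $[c]$; the triples $((y,z),y,z)$ form a system of triangles of size $ab$. Conversely, in a diagonal system of size $ab$, the $B_j$ span $\Hom(Z,Y)$. Hence $C_hA_i=0$ for $h\ne i$, and $C_iA_i\ne0$. Choose $y_i\in Y$ with $C_iA_iy_i\ne0$. The vectors $A_iy_i\in X$ are linearly independent, so $c\ge ab$.

Let $t=\max\{a+b-c,0\}$. If $t\le1$, the border subrank is $ab$ by \eqref{eq: border}, and the statement follows from the previous paragraph. This includes the case $c\ge ab$, because $ab\geq a+b-1$.

Suppose $t\ge2$. Since $t\le a\le b$, we have $ab/(a+b)\ge t/2$. Then \eqref{eq: harmonic} gives
\[
\rmQ(\langle a,b,c\rangle)\le ab-(t-1)\frac{ab}{a+b}\le ab-\frac{t(t-1)}2\le ab-\left\lfloor\frac{t^2}4\right\rfloor=\uQ(\langle a,b,c\rangle).
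\]
The third inequality is strict unless $t=2$, and the second is strict unless $a=b=t$. The only remaining format is $\langle2,2,2\rangle$, which has subrank $2$ and border subrank $3$.
\end{proof}

\begin{remark}\label{rem: GHZ}
Over $\mathbb C$, a diagonal system of size $r$ for $\langle n,n,n\rangle$ is the same as a representation of the $r$-level GHZ state on the triangle with bond dimension $n$; see \cite{CLVW20}. By Theorem \ref{thm: upper}, this requires $n\ge\sqrt{2r}-\frac12$. By \eqref{eq: border}, the same state is a limit of states of bond dimension $n$ as soon as $n\ge\sqrt{4r/3}$.
\end{remark}

\section{Square matrix multiplication: below one half}\label{sec: square}

This section completes the proof of Part \ref{Part3} of Theorem \ref{main theorem}. Extending the field, we assume that $\bbK$ is algebraically closed. All diagonal systems lie in $\Mat_n$. For a system of size $r$, we write
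\[
\Delta=\frac{n(n+1)}2-r,
\]
which is nonnegative by Theorem \ref{thm: upper}.

The plan is as follows. If $\Delta$ is small, multiplication by suitable matrices almost preserves $\calA$ and $\calB$. Associativity forces these matrices to act almost diagonally on $\calA$, so their commutator has low rank. On the other hand, $\calB$ is too large to be almost commutative. The use of commutators goes back to Strassen \cite{Str83}, and their combination with Lemma \ref{lem: sparse} follows \cite{Bla99,Lan14}.

\subsection{Matrices and commutators of large rank}

\begin{lemma}\label{lem: spread}
Let $\calV$ be one of the three spans of a diagonal system and let $M\in\Mat_n$. Then $\calV M$ and $M\calV$ have dimension at least $\frac n2\rank(M)-\Delta$.
\end{lemma}
\begin{proof}
By the symmetries of diagonal systems, it is enough to consider $\calA M$. Let $s=\rank(M)$. By Lemma \ref{lem: substitution}, there is a diagonal system of size $r-\dim\calA M$ whose first matrices vanish on $\im M$. It induces a diagonal system for the spaces $X$, $Y/\im M$, $Z$. Applying \eqref{eq: harmonic} with $m=n-s$ and $n_1=n_2=n$, we get
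\[
r-\dim\calA M\le(n-s+1)\frac n2 .
\]
This also holds when $s=n$, since the left side is then zero. Rearranging gives the claim.
\end{proof}

The next proof starts from the Schur complement argument of Flanders \cite{Fla62}.

\begin{lemma}\label{lem: corank}
Each of the three spans of a diagonal system contains a matrix of rank at least $n-\sqrt{2\Delta+n}$.
\end{lemma}
\begin{proof}
It is enough to consider $\calB$. Let $P\in\calB$ have the maximal rank $n-t$, and assume $t\ge1$. Choose bases of $Y$ and $Z$ such that $P=\mathrm{diag}(I_{n-t},0)$, and split each $B\in\calB$ into blocks $B_{11},B_{12},B_{21},B_{22}$ accordingly. By maximality, the Schur complement
\[
B_{22}-B_{21}(\lambda I_{n-t}+B_{11})^{-1}B_{12}
\]
of $\lambda P+B$ vanishes for all but finitely many $\lambda$. Expanding at $\lambda=\infty$ gives $B_{22}=0$ and $B_{21}B_{12}=0$. Polarizing,
\begin{equation}\label{eq: polarized}
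B_{21}B'_{12}+B'_{21}B_{12}=0\qquad\text{for all }B,B'\in\calB.
\end{equation}

Let $\calB_{12}$ and $\calB_{21}$ be the spaces of off-diagonal blocks. Choose $v\in\bbK^t$ maximizing $s=\dim(\calB_{12}v)$, so that $\dim\calB_{12}\le ts$. The matrices $B$ with $B_{12}v=0$ form a subspace of codimension $s$ in $\calB$. For these matrices, \eqref{eq: polarized} shows that $B_{21}$ vanishes on $\calB_{12}v$. Hence $\dim\calB_{21}\le s+t(n-t-s)$, and
\[
\dim\calB_{12}+\dim\calB_{21}\le t(n-t)+n.
\]
By Lemma \ref{lem: spread} with $M=\mathrm{diag}(0,I_t)$, the left side is at least $nt-2\Delta$. Therefore $t^2\le2\Delta+n$.
\end{proof}

To find a commutator of large rank, we pass from a space of matrices to a graph, in the spirit of \cite{Mes85}.

\begin{lemma}\label{lem: commutator}
Let $n\ge2000$ and let $\calV\subseteq\Mat_n$ be a subspace of dimension $r\ge0.499\,n^2$. Then $\calV$ contains two matrices whose commutator has rank at least $0.06\,n$.
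\end{lemma}
\begin{proof}
Let $p_0$ be the largest rank of a commutator of two elements of $\calV$. The $r$-dimensional subspaces all of whose commutators have rank at most $p_0$ form a nonempty closed subset of the Grassmannian. This subset is stable under conjugation by the torus of invertible diagonal matrices. By Borel's fixed point theorem \cite[Theorem 10.4]{Bor91}, it contains a subspace $\calV'$ fixed by the torus.

Such a subspace is spanned by some diagonal matrices and by at least $r-n$ matrices $E_{xy}$ with $x\ne y$. Regard the latter as the edges $x\to y$ of a directed graph on $[n]$. Take a maximal family of vertex-disjoint paths $x_j\to y_j\to z_j$, for $j\in[p]$, each on three distinct vertices. Then
\[
\Bigl[\sum_jE_{x_jy_j},\ \sum_jE_{y_jz_j}\Bigr]=\sum_jE_{x_jz_j},
\]
so $p\le p_0$.

The subgraph induced on the other $n'=n-3p$ vertices has no such path. In this subgraph, a vertex with both an incoming and an outgoing edge lies on an isolated $2$-cycle. These cycles account for at most $n$ edges. All other edges go from a source to a sink, so there are at most $n'^2/4$ of them. Counting all edges of the graph,
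\[
r-n\le(n^2-n'^2)+\tfrac14n'^2+n.
\]
Thus $\frac34n'^2\le n^2-r+2n\le0.502\,n^2$. It follows that $n'\le0.82\,n$ and $p\ge0.06\,n$.
\end{proof}

\subsection{Almost diagonal actions}

\begin{lemma}\label{lem: action}
Consider a diagonal system of size $r$ and set $g=n^2-2r$. Let $P_0,P_1,P_2,R\in\Mat_n$, with $P_0$ and $R$ invertible. Suppose that
\[
\tr(AP_sC)=0\quad(s=0,1,2),\qquad\tr(ABR)=0
\]
for all $A\in\calA$, $B\in\calB$, $C\in\calC$. Then the matrices $\theta_s=P_sP_0^{-1}$ satisfy
\[
n\cdot\rank[\theta_1,\theta_2]\le17g+n.
\]
\end{lemma}
\begin{proof}
Let $\calA^\perp$ and $\calC^\perp$ be the orthogonal spaces for the pairing $(M,M')\mapsto\tr(MM')$. They have dimension $n^2-r$. By hypothesis,
\[
\calA P_s\subseteq\calC^\perp,\qquad P_s\calC\subseteq\calA^\perp,\qquad\calB R\subseteq\calA^\perp.
\]
Since $P_0$ and $R$ are invertible, $\calA P_0$ has codimension $g$ in $\calC^\perp$, and both $P_0\calC$ and $\calB R$ have codimension $g$ in $\calA^\perp$. In particular $g\ge0$.

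\medskip\noindent\textbf{Step 1: The $\theta_s$ almost preserve $\calA$ and $\calB$.}
For $s=1,2$, define
\[
\calA^{(s)}=\{A\in\calA:A\theta_s\in\calA\},\qquad\calB^{(s)}=\{B\in\calB:\theta_sB\in\calB\}.
\]
The condition $A\theta_s\in\calA$ says that the element $AP_s$ of $\calC^\perp$ lies in $\calA P_0$. Hence $\calA^{(s)}$ has codimension at most $g$ in $\calA$.

Similarly, the matrices $B\in\calB$ with $BR\in P_0\calC$ form a subspace of codimension at most $g$. For these, $\theta_sBR\in P_s\calC\subseteq\calA^\perp$. Requiring $\theta_sBR\in\calB R$ imposes at most $g$ further linear conditions. Hence $\calB^{(s)}$ has codimension at most $2g$ in $\calB$.

\medskip\noindent\textbf{Step 2: The action on $\calA$ is almost diagonal.}
Let $A\in\calA^{(s)}$ and $B\in\calB^{(s)}$. Computing $\tr(A\theta_sBC_i)$ in two ways with \eqref{eq: diagonal}, we find
\[
\alpha_i(A\theta_s)\,\beta_i(B)=\alpha_i(A)\,\beta_i(\theta_sB).
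\]
Let $I_s$ be the set of indices $i$ such that $\beta_i$ vanishes on $\calB^{(s)}$. By Step 1, $|I_s|\le2g$. For $i\notin I_s$, fix $B\in\calB^{(s)}$ with $\beta_i(B)=1$ and put $d_{s,i}=\beta_i(\theta_sB)$. Then
\begin{equation}\label{eq: eigen}
\alpha_i(A\theta_s)=d_{s,i}\,\alpha_i(A)\qquad\text{for all }A\in\calA^{(s)},\ i\notin I_s.
\end{equation}

\medskip\noindent\textbf{Step 3: The commutator.}
Let $\kappa=[\theta_1,\theta_2]$. The subspace
\[
\calA^\circ=\{A\in\calA^{(1)}\cap\calA^{(2)}:A\theta_1\in\calA^{(2)},\ A\theta_2\in\calA^{(1)}\}
\]
has codimension at most $4g$ in $\calA$. For $A\in\calA^\circ$ we have $A\kappa\in\calA$, and \eqref{eq: eigen} gives $\alpha_i(A\kappa)=0$ for $i\notin I_1\cup I_2$. Therefore $\dim\calA^\circ\kappa\le4g$ and $\dim\calA\kappa\le8g$.

On the other hand, $\Delta=(g+n)/2$, so Lemma \ref{lem: spread} gives $\dim\calA\kappa\ge\frac n2\rank(\kappa)-\frac{g+n}2$. Comparing the two estimates proves the lemma.
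\end{proof}

\subsection{The bound for large $n$}

\begin{theorem}\label{thm: square}
If $n\ge10^8$, then $\rmQ(\langle n,n,n\rangle)\le(\frac12-10^{-7})n^2$.
\end{theorem}
\begin{proof}
Suppose there is a diagonal system of size $r>(\frac12-10^{-7})n^2$. Then
\[
2\Delta+n\le2\cdot10^{-7}n^2+2n\le t^2,\qquad\text{where } t=5\cdot10^{-4}\,n.
\]

\medskip\noindent\textbf{Step 1: Matrices with few nonzero coordinates.}
By Lemma \ref{lem: corank}, there are $P\in\calB$ and $R'\in\calC$ of rank at least $n-t$. A minor has degree at most $n$, so by Lemma \ref{lem: sparse} we may assume that each of $P$ and $R'$ has at most $n$ nonzero coordinates $\beta_i(P)$, respectively $\gamma_i(R')$. Choose $N,N'\in\Mat_n$ of rank at most $t$ such that
\[
P_0=P+N,\qquad R=R'+N'
\]
are invertible. Lemma \ref{lem: commutator}, applied to $\calB P_0^{-1}$, gives $P_1,P_2\in\calB$ with
\begin{equation}\label{eq: large commutator}
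\rank[P_1P_0^{-1},P_2P_0^{-1}]\ge0.06\,n.
\end{equation}
A minor of this commutator is a polynomial of degree at most $2n$ on $\calB\times\calB$. By Lemma \ref{lem: sparse}, we may assume that $P_1$ and $P_2$ together have at most $2n$ nonzero coordinates.

\medskip\noindent\textbf{Step 2: A subsystem.}
Delete from the diagonal system the at most $4n$ indices at which one of $P,P_1,P_2,R'$ has a nonzero coordinate. By \eqref{eq: diagonal},
\[
\tr(APC)=\tr(AP_1C)=\tr(AP_2C)=\tr(ABR')=0
\]
for all $A,B,C$ in the spans of the remaining system. Each of the equations $AN=0$ and $BN'=0$ imposes at most $tn$ linear conditions. Applying Lemma \ref{lem: substitution} twice, we obtain a diagonal system of size
\[
r'\ge r-4n-2tn
\]
whose spans also satisfy these two equations. This system satisfies the hypotheses of Lemma \ref{lem: action} with the matrices $P_0,P_1,P_2,R$.

\medskip\noindent\textbf{Step 3: The contradiction.}
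For the new system,
\[
g=n^2-2r'\le2\cdot10^{-7}n^2+8n+4tn\le0.0021\,n^2.
\]
By Lemma \ref{lem: action}, the commutator in \eqref{eq: large commutator} has rank at most $17g/n+1\le0.036\,n$. This contradicts \eqref{eq: large commutator}.
\end{proof}

Theorems \ref{thm: upper} and \ref{thm: square} together prove Part \ref{Part3} of Theorem \ref{main theorem}.

\end{document}
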